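\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The optimal ballistic limit of isothermal Langevin dynamics with spatially-dependent friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an underdamped Brownian particle released with a thermal velocity in a one-dimensional isothermal medium with an arbitrary friction function $\alpha(x)$. Simulations and physical arguments for power-law friction have suggested that the motion cannot be faster than ballistic. Here we prove this and determine the best prefactor: for every $\alpha(x)$ and at every time, $\langle x^2\rangle\leq\kappa(k_BT/m)t^2$. The constant $\kappa$ is the mean squared exit speed in the Milne problem for Brownian particles. It lies between $2.557$ and $2.605$, and no smaller number can replace it. Optimal bounds follow for all higher moments as well. For symmetric media, we also show that the spreading is ballistic if and only if $\int_R^{2R}\alpha(x)dx$ is bounded in $R$. This includes the marginal case $\alpha\sim1/|x|$, where the particle spreads ballistically although it never stops returning to the origin.
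\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The spreading of Brownian particles in a heterogeneous one-dimensional medium at temperature $T$ is commonly described by Fick's law,
\begin{equation}
\frac{\partial P}{\partial t}=\frac{\partial}{\partial x}\left(D(x)\frac{\partial P}{\partial x}\right),
\label{eq:fick}
\end{equation}
for the probability density $P(x,t)$. This equation sets no limit on the rate of spreading. If $D\sim|x|^c$ with $c<2$, the mean squared displacement (MSD) grows as $t^{2/(2-c)}$ \cite{cherstvy,regev}, and if $D\sim1+x^2$ it grows exponentially \cite{lau}.

A description that retains the inertia of the particle is the Langevin equation
\begin{equation}
\frac{dx}{dt}=v,\qquad m\frac{dv}{dt}=-\alpha(x)v+\beta,
\label{eq:langevin}
\end{equation}
where $\alpha(x)=k_BT/D(x)$ and $\beta$ is a Gaussian white noise of intensity $2\alpha(x)k_BT$. We take $x(0)=0$, with an initial velocity $v_0$ drawn from the Maxwell distribution. The following earlier results form the background to this work:

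1. Regev, Gr\o nbech-Jensen and Farago \cite{regev} argued that the faster-than-ballistic solutions of Eq.~(\ref{eq:fick}) are unphysical, and that Eq.~(\ref{eq:langevin}) gives $\langle x^2\rangle\sim t^2$ for all $c\geq1$. Their simulations with $\alpha=1/(1+x^2)$ and $m=k_BT=1$ gave $\langle x^2\rangle\simeq2.41t^2$. The ballistic limit was not proved. Since $2.41$ exceeds the equipartition value $1$, their result also raises the question of whether other media could give arbitrarily large prefactors.

2. Equation (\ref{eq:fick}) is the small-mass limit of Eq.~(\ref{eq:langevin}) \cite{hottovy,blassel}. These limit theorems do not control the long-time behavior at fixed mass when the friction vanishes at infinity. There are also thermodynamic bounds on underdamped transport \cite{dieball}, but they involve the friction and the entropy production of the particular system.

3. If $A(x)=\int_0^x\alpha(x')dx'$, then $mv+A(x)$ changes only through the noise. This identity yields a generalized fluctuation-dissipation relationship \cite{farago}, and was recently used to exclude pumping in periodic media with static friction \cite{taye}.

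4. For \emph{constant} friction, the steady flow of particles into an absorbing wall is known as the Milne problem \cite{burschka,beals}. Far from the wall, the density is proportional to the distance from the wall plus an extrapolation length. In units of $\sqrt{mk_BT}/\alpha$, this length is exactly \cite{marshall,hagan}
\begin{equation}
\lambda=-\zeta(1/2)=1.46035\ldots,
\label{eq:lambda}
\end{equation}
where $\zeta$ is the Riemann zeta function.

We will show that the Milne problem sets the speed limit for all heterogeneous media. Let $W$ be the speed of a particle absorbed in that problem, in units of $\sqrt{k_BT/m}$, and let $X(t)=\max_{t'\leq t}|x(t')|$. Our main result is that for every locally integrable $\alpha$ that is positive almost everywhere, and for every $t>0$,
\begin{equation}
\langle x^2(t)\rangle\leq\langle X^2(t)\rangle\leq\kappa\frac{k_BT}{m}t^2,\qquad\kappa=\langle W^2\rangle,
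\label{eq:main}
\end{equation}
where $2.557<\kappa<2.605$. More generally,
\begin{equation}
\left\langle\Psi(X^2)\right\rangle\leq\left\langle\Psi\left(\frac{k_BT}{m}t^2W^2\right)\right\rangle
\label{eq:general}
\end{equation}
for every nondecreasing convex function $\Psi$. These bounds are optimal: at each $t$, the right-hand side equals the supremum of $\langle\Psi(x^2)\rangle$ over all media. Our second result is that for even, continuous and positive $\alpha$,
\begin{equation}
\liminf_{t\to\infty}\frac{\langle x^2\rangle}{t^2}>0\iff K\equiv\sup_{R>0}\int_R^{2R}\!\alpha\,dx<\infty.
\label{eq:criterion}
\end{equation}

In section \ref{sec:media} we prove that the speed at which the particle first leaves any interval is dominated, in a convex sense, by $W$. In section \ref{sec:ballistic} we deduce Eqs.~(\ref{eq:main})--(\ref{eq:criterion}). From here on we set $m=k_BT=1$.

\section{Heterogeneous media with an arbitrary friction function}
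\label{sec:media}

\subsection{Mapping onto a homogeneous medium}
\label{subsec:map}

We use $A(x)$ as a coordinate, in the way that optical depth is used in radiative transfer \cite{chandra}, together with the clock
\begin{equation}
s(t)=\int_0^t\alpha(x(t'))dt'.
\end{equation}
Take any solution of Eq.~(\ref{eq:langevin}), for which, by definition, $s(t)$ is finite. The integrated noise is a continuous local martingale with quadratic variation $2s(t)$. By the Dambis--Dubins--Schwarz theorem \cite{revuz}, it equals $\sqrt2B(s(t))$, where $B$ is a standard Wiener process independent of $v_0$. Hence $v+A(x)=Z(s(t))$, with
\begin{equation}
Z(s)=v_0+\sqrt2B(s).
\end{equation}
Since $dA(x)=v\,ds$, it follows that
\begin{equation}
A(x(t))=Y(s(t)),\qquad v(t)=V(s(t)),
\label{eq:map}
\end{equation}
where $Y+V=Z$ and
\begin{equation}
dY=Vds,\qquad dV=-Vds+\sqrt2\,dB.
\label{eq:free}
\end{equation}
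This is Langevin dynamics with unit friction, which we regard as defined for all $s\geq0$. Its generator is $v\partial_y+L$, with $L=\partial_v^2-v\partial_v$.

We use several standard properties of Eq.~(\ref{eq:free}). The process $Y$ visits every level at arbitrarily late times, and leaves a bounded interval in a finite mean time. With probability one, $V\neq0$ at all positive times at which $Y$ is at a prescribed level \cite{azais}. Weak solutions of the backward equation are smooth \cite{hormander}.

Below, $M(v)=e^{-v^2/2}/\sqrt{2\pi}$, $Q(z)=\int_z^\infty M\,dv$, and $z_+=\max(z,0)$. An overbar denotes the Maxwell average $\overline f=\int Mf\,dv$, with respect to which $L$ is symmetric.

\subsection{A single absorbing wall}
\label{subsec:one}

Start Eq.~(\ref{eq:free}) from $Y=-h<0$ and $V=v$, so that $Z=Y+V$ starts from $v-h$. Let $\tau$ be the first time at which $Y=0$. For a continuous function $\phi$ of at most linear growth, define
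\begin{equation}
u(h,v)=\langle\phi(V(\tau))\rangle=\langle\phi(Z(\tau))\rangle.
\end{equation}

We first bound $u$. The generator annihilates $e^{y+v}(v-2)$, so $J=e+e^Z(V-2)$ is a local martingale. Up to time $\tau$ we have $V\geq Z$, and therefore $J\geq e+e^Z(Z-2)\geq0$. Initially $J\leq e+e^{2v}$. The maximal inequality for nonnegative supermartingales gives
\begin{equation}
\Pr\Big(\max_{s\leq\tau}Z\geq z\Big)\leq(e+e^{2v})e^{-z},\qquad z\geq3.
\label{eq:apriori}
\end{equation}
Thus $|u|\leq C(1+e^{2v})$, with $C$ independent of $h$.

The backward equation for $u$ reads
\begin{equation}
v\,\partial_hu=Lu.
\label{eq:backward}
\end{equation}
We integrate it against $M$ and $vM$, moving the velocity derivatives onto these weights, as the bound on $u$ permits. This gives $d\,\overline{vu}/dh=0$ and $d\,\overline{v^2u}/dh=-\overline{vu}$, the analogs of the flux and $K$ integrals of radiative transfer \cite{chandra}. Since $\overline{v^2u}$ is bounded in $h$, the constant $\overline{vu}$ must vanish, and $\overline{v^2u}$ is constant. Because $v^2M(v)$ is a probability density, we can write
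\begin{equation}
\overline{vu}=0,\qquad\overline{v^2u}=\langle\phi(W)\rangle.
\label{eq:moments}
\end{equation}
Here $W$ is defined as the arrival speed of a particle whose initial velocity has density $v^2M(v)$. Its distribution does not depend on $h$. We identify it with the Milne distribution in section \ref{subsec:milne}.

The same distribution is obtained from a distant start:
\begin{equation}
\lim_{h\to\infty}u(h,v)=\lim_{v\to-\infty}u(h,v)=\langle\phi(W)\rangle.
\label{eq:limits}
\end{equation}
To see this, compare two initial velocities $v$ and $v'$. At time $s$, the two distributions of $(Y,V)$ are Gaussian with the same covariance. Their mean velocities differ by $O(e^{-s})$ and their mean positions by $O(1)$, while the position variance grows as $2s$. Their total variation distance therefore tends to zero. For fixed $s$, $\Pr(\tau\leq s)\to0$ as $h\to\infty$. Hence $u(h,v)-u(h,v')\to0$ for bounded $\phi$, and by Eq.~(\ref{eq:apriori}) for all our $\phi$. Equation (\ref{eq:moments}) then gives the first limit. For the second, apply the Markov property when the velocity first vanishes. As $v\to-\infty$, the distance $h'$ from the wall at that moment diverges, and the first limit applies to the bounded function $u(h',0)$.

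We now specialize to
\begin{equation}
\phi(z)=(z-a)_+,\qquad a\geq0.
\label{eq:phi}
\end{equation}
Consider two particles driven by the same noise, with initial data $(h,v)$ and $(h+\delta,v+\delta)$, where $\delta>0$. They share the same $Z(s)$. Since $dY/ds=Z-Y$, the second particle trails the first by $\delta e^{-s}$ and reaches the wall later. The process $\phi(Z)$ is a submartingale, so stopping it later cannot decrease its mean. Optional stopping is justified here by Eq.~(\ref{eq:apriori}). We conclude that
\begin{equation}
\partial_hu+\partial_vu\geq0.
\label{eq:diagonal}
\end{equation}

This inequality has two consequences. First, its Maxwell average, together with $\overline{\partial_vu}=\overline{vu}=0$, gives
\begin{equation}
d\overline u/dh\geq0.
\label{eq:monotone}
\end{equation}
Second, Eq.~(\ref{eq:backward}) can be written as $\partial_v^2u=v(\partial_hu+\partial_vu)$. Thus $u$ is convex in $v$ for $v>0$, and concave for $v<0$.

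Fix $h$ and set $w(v)=u(h,v)-\langle\phi(W)\rangle$. On $v\leq0$, this function is concave and vanishes at $-\infty$, so it is nonpositive and nonincreasing there. Integrating twice from $-\infty$ gives $w(v)=\int(v-z)_+w''(z)dz$ for all $v$. In terms of $b(z)=-w''(-z)\geq0$, $z>0$, we have
\begin{equation}
-w(-v)=\int_0^\infty(z-v)_+b(z)dz,\qquad v\geq0.
\label{eq:wneg}
\end{equation}
A Gaussian integration gives $\overline{(v^2-2)(v-z)_+}=zQ(z)$, and Eq.~(\ref{eq:moments}) gives $\overline{v^2w}=0$. Therefore
\begin{align}
-2\overline w&=\int_{-\infty}^\infty zQ(z)w''(z)dz\nonumber\\
&\geq\int_0^\infty z\left[1-Q(z)\right]b(z)dz,
\label{eq:wbar}
\end{align}
where we dropped the nonnegative contribution of $z>0$ and changed $z$ to $-z$ in the remainder.

\subsection{The Milne distribution}
\label{subsec:milne}

Let $g(h,v)$ be the function $u$ for $a=0$, i.e., the mean arrival speed. As $h\to0$, $u(h,v)\to\phi(v)$ for $v>0$. For $v<0$ the limit also exists, by the Markov property at the first turning point. In particular,
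\begin{equation}
r(v)=g(0^+,-v),\qquad v>0,
\end{equation}
is the mean speed at which a particle launched with speed $v$ first returns to its starting point. By the properties of $w$, the function $r$ is concave and nondecreasing, and $0\leq r\leq\langle W\rangle$.

The density of $W$ follows from the usual reciprocity argument of transport theory. The function $\tilde g(h,v)=g(h,-v)$ obeys $v\partial_h\tilde g=-L\tilde g$, so
\begin{equation}
\frac{d}{dh}\overline{vu\tilde g}=\overline{\tilde gLu-uL\tilde g}=0.
\end{equation}
No boundary terms arise at large $|v|$, because convexity or concavity extends the exponential bounds on $u$ and $g$ to their velocity derivatives. By Eq.~(\ref{eq:limits}), the constant $\overline{vu\tilde g}$ is zero. Its limit as $h\to0$ gives
\[
\int_0^\infty v^2Mu(0^+,-v)dv=\int_0^\infty vM\phi(v)r(v)dv.
\]
We insert this into the $h\to0$ limit of Eq.~(\ref{eq:moments}). Since $a$ is arbitrary, the density of $W$ is
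\begin{equation}
p(v)=vM(v)\left[v+r(v)\right],\qquad v>0.
\label{eq:density}
\end{equation}

Now consider $f(h,v)=M(v)[h-v+g(h,v)]$. It solves the stationary Kramers equation $v\partial_hf=\partial_v(vf+\partial_vf)$ and vanishes at $h=0$ for $v>0$. At large $h$, it approaches $M(v)[h-v+\langle W\rangle]$. It is therefore the solution of the Milne problem, and its outgoing flux $vf(0,-v)$ is $p(v)$. This identifies $W$ with the Milne exit speed, and $\langle W\rangle$ with the length $\lambda$ of Eq.~(\ref{eq:lambda}).

The shape of $r$ fixes $\kappa$ to within two percent. Let $I_n=\int_0^\infty v^nMr\,dv$. The moments of Eq.~(\ref{eq:density}) give
\begin{equation}
I_1=\frac12,\qquad I_2=\lambda-\sqrt{\frac2\pi},\qquad\kappa=\frac32+I_3.
\end{equation}
The function $v^2M(v)(v-\sqrt{8/\pi})$ has zero integral over $v>0$ and changes sign once. As $r$ is nondecreasing, $I_3\geq\sqrt{8/\pi}\,I_2>1.057$. Next, the polynomial
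\[
q(v)=v^2-\frac{\sqrt{2\pi}\,v-(3\pi-8)}{4-\pi}
\]
has two positive zeros and is orthogonal to $1$ and $v$ with the weight $vM$ on $v>0$. Subtract from $r$ the linear function that agrees with it at these zeros. By concavity, the difference has the sign opposite to that of $q$, so $\int_0^\infty vMqr\,dv\leq0$. This gives
\[
I_3\leq\frac{\sqrt{2\pi}\,I_2-(3\pi-8)/2}{4-\pi}<1.105.
\]
Hence $2.557<\kappa<2.605$.

\subsection{Two absorbing walls}
\label{subsec:two}

Start Eq.~(\ref{eq:free}) at $Y=0$ with a Maxwellian velocity. Let $U$ be the speed at the first exit from $(-h_-,h_+)$, where $h_\pm>0$ are arbitrary. We now prove that
\begin{equation}
\langle\phi(U)\rangle\leq\langle\phi(W)\rangle
\label{eq:domination}
\end{equation}
for every nondecreasing convex $\phi$ on $[0,\infty)$. Such a function is a constant plus a positive mixture of the functions (\ref{eq:phi}), so it suffices to treat those.

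Let the particle continue after the exit, until it has visited both ends. Its first arrival at either end is the exit itself, or else follows an exit through the other end. In the latter case it starts afresh at distance $H=h_++h_-$, moving away with speed $U$. Adding the resulting expressions for the two ends gives
\begin{equation}
\overline u(h_+)+\overline u(h_-)=\langle\phi(U)\rangle+\langle u(H,-U)\rangle.
\label{eq:renewal}
\end{equation}
Take $w$ and $b$ at $h=H$. Equations (\ref{eq:monotone})--(\ref{eq:wbar}) yield
\begin{align}
&\langle\phi(U)\rangle-\langle\phi(W)\rangle\leq2\overline w-\langle w(-U)\rangle\nonumber\\
&\qquad\leq\int_0^\infty b(z)\left[zQ(z)-\langle\min(z,U)\rangle\right]dz.
\label{eq:reduction}
\end{align}

It remains to show that the square bracket is nonpositive, which amounts to showing that slow exits are not too frequent. Let $\epsilon=0.47$ and $\chi(v)=(1-v/\epsilon)_+$. From Eq.~(\ref{eq:density}), with $M<0.4$ and $r\leq\lambda<3/2$,
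\[
\langle\chi(W)\rangle\leq0.4\left(\frac{\epsilon^3}{12}+\frac{\epsilon^2}{4}\right)<0.026.
\]
The exit speed is one of the two first-arrival speeds, so Eq.~(\ref{eq:moments}) implies $\langle v_0^2\chi(U)\rangle\leq2\langle\chi(W)\rangle$. Using $0\leq\chi\leq1$ and $1\leq(1-4v_0^2)_++4v_0^2$, we find
\[
\langle\chi(U)\rangle\leq0.4\times\tfrac23+8\times0.026<\tfrac12.
\]
Equivalently, $\langle\min(\epsilon,U)\rangle>\epsilon/2$. The function $\langle\min(z,U)\rangle$ is concave and nondecreasing in $z$ and vanishes at $z=0$. It is therefore at least $\min(z,\epsilon)/2$.

On the other hand, $\ln Q$ is concave, and its tangent at zero gives $Q(z)\leq\frac12e^{-z\sqrt{2/\pi}}$. For $z\geq0$, it follows that $zQ(z)\leq z/2$ and
\[
zQ(z)\leq\frac{\sqrt{\pi/2}}{2e}<0.231<\frac\epsilon2.
\]
The bracket in Eq.~(\ref{eq:reduction}) is thus nonpositive, which proves Eq.~(\ref{eq:domination}).

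Equality is approached in wide intervals. Since $w(-U)\leq0$, Eq.~(\ref{eq:renewal}) gives $\langle\phi(U)\rangle\geq\overline u(h_+)+\overline u(h_-)-\langle\phi(W)\rangle$. By Eqs.~(\ref{eq:limits}) and (\ref{eq:domination}), $\langle(U-a)_+\rangle\to\langle(W-a)_+\rangle$ for all $a\geq0$ as $h_\pm\to\infty$. These are convex functions of $a$, so their derivatives converge too, and
\begin{equation}
U\to W\ \text{in distribution as}\ h_\pm\to\infty.
\label{eq:wide}
\end{equation}

\section{Ballistic motion}
\label{sec:ballistic}

\subsection{The upper bound}
\label{subsec:bound}

We return to the heterogeneous medium. Let $t_R$ be the first time at which $|x|=R$, and let $U_R$ be the exit speed of $Y$ from $(A(-R),A(R))$. By Eq.~(\ref{eq:map}), $|v(t_R)|=U_R$ whenever $t_R$ is finite. Each $U_R$ obeys Eq.~(\ref{eq:domination}), whatever the friction function.

The record distance $X(t)$ is a locally Lipschitz function that grows only when the particle reaches a new distance. At almost every time, either $\dot X=0$ or $\dot X=U_X$. A change of variables and the Cauchy--Schwarz inequality give, on each trajectory,
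\begin{equation}
t\int_0^{X(t)}U_R\,dR=t\int_0^t\dot X^2dt'\geq X^2(t).
\label{eq:path}
\end{equation}
We cannot average this directly, because the upper limit of integration is correlated with the speeds. To remove it, we multiply Eq.~(\ref{eq:path}) by $2$ and subtract $X^2=2\int_0^XR\,dR$:
\begin{equation}
X^2\leq2\int_0^X(tU_R-R)dR\leq2\int_0^\infty(tU_R-R)_+dR.
\end{equation}
The last integrand is a nondecreasing convex function of a single exit speed. By Eq.~(\ref{eq:domination}),
\begin{equation}
\langle X^2\rangle\leq2\int_0^\infty\langle(tW-R)_+\rangle dR=\langle W^2\rangle t^2,
\end{equation}
which is Eq.~(\ref{eq:main}).

To prove Eq.~(\ref{eq:general}), we may assume $\Psi(0)=0$. The function $\Lambda(z)=2\int_0^z\Psi'(y^2)dy$ is nondecreasing and convex, and
\begin{equation}
\Psi(z^2)=\int_0^z[\Lambda(z)-\Lambda(R)]dR.
\label{eq:psi}
\end{equation}
By Eq.~(\ref{eq:path}), the mean of $tU_R$ over $0<R<X$ is at least $X$. Jensen's inequality gives $X\Lambda(X)\leq\int_0^X\Lambda(tU_R)dR$, so
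\begin{equation}
\Psi(X^2)\leq\int_0^\infty[\Lambda(tU_R)-\Lambda(R)]_+dR.
\end{equation}
After averaging, Eq.~(\ref{eq:domination}) again allows us to replace $U_R$ by $W$. By Eq.~(\ref{eq:psi}), the result is $\langle\Psi(t^2W^2)\rangle$, as claimed.

In particular, $\langle X^n\rangle\leq\langle W^n\rangle t^n$ for all $n\geq2$. We also obtain a Gaussian bound on fast trajectories. For $\xi\geq\sqrt2$, set $a^2=\xi^2-2$. Markov's inequality and Eq.~(\ref{eq:general}) give
\begin{align}
\Pr(X\geq\xi t)&\leq\frac12\int_a^\infty(v^2-a^2)vM(v)(v+\lambda)dv\nonumber\\
&\leq e\left(\sqrt{\xi^2+2}+\lambda\right)M(\xi).
\label{eq:tail}
\end{align}
In the last step we used the facts that the weight $(v^2-a^2)vM$ has integral $2M(a)$, and that the mean of $v^2$ under this weight is $a^2+4$.

\subsection{Optimality of the bound}
\label{subsec:optimal}

Let $\alpha$ be continuous, positive and integrable, and set $h_\pm=|A(\pm\infty)|$. The whole physical line is mapped onto $(-h_-,h_+)$. Hence $s(t)$ increases to a limit that cannot exceed the exit time $S$ of $Y$ from this interval. If the limit were smaller than $S$, then $x(t)$ would converge to a finite point, where $\alpha>0$, and $s(t)$ would diverge. Thus $s(t)\to S$, and with probability one
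\begin{equation}
v(t)\to V(S),\qquad|x(t)|/t\to U.
\label{eq:terminal}
\end{equation}
The moments of $|x|/t$ converge as well, by Eq.~(\ref{eq:tail}). The terminal velocity distribution therefore depends on the medium only through the two numbers $h_\pm$.

For $D=D_0[1+(x/l)^2]$ we have $h_\pm=\pi l/2D_0$. By Eq.~(\ref{eq:wide}), the terminal speed tends to $W$ in distribution as $l/D_0\to\infty$. Moreover, replacing $\alpha(x)$ by $k\alpha(kx)$ leaves $h_\pm$ unchanged and turns $x(t)$ into $x(kt)/k$. The long-time limit can thus be realized at any fixed $t$ by letting $k\to\infty$.

It follows that, for each $t$, there is a sequence of media in this family along which $|x(t)|\to tW$ in distribution. By Fatou's lemma, Eqs.~(\ref{eq:main}) and (\ref{eq:general}) cannot be improved, even with $|x|$ in place of $X$. Since $\Pr(W>\xi)\geq\xi M(\xi)$, the tail bound (\ref{eq:tail}) is also optimal up to a factor $e$ as $\xi\to\infty$.

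The simulation of Ref.~\cite{regev} corresponds to $h_\pm=\pi/2$. Its prefactor $2.41$ is less than eight percent below the supremum over all media.

\subsection{The condition for ballistic spreading}
\label{subsec:criterion}

We now prove Eq.~(\ref{eq:criterion}) for even, continuous and positive $\alpha$. The first step is a bound on the time needed to reach a distance $R$:
\begin{equation}
\langle v_0^2\,t_R\rangle\leq F(R)+\lambda R,\qquad F(x)=\int_0^xx'\alpha(x')dx'.
\label{eq:exittime}
\end{equation}
Here $F(R)$ is the mean exit time predicted by Fick's law, and $\lambda R$ accounts for inertia.

To derive it, let $S$ be the exit time of $Y$ from $(-h,h)$, with $h=A(R)$. Define $Gf(y,v)=\langle\int_0^Sf(Y,V)ds\rangle$ for a start at $(y,v)$. If $D=1/\alpha$ is regarded as a function of $y=A(x)$, then $D\,dy=dx$, and $GD$ is the mean physical exit time. Equation (\ref{eq:free}) obeys detailed balance with respect to $M\,dv\,dy$ \cite{risken}. Hence
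\begin{equation}
\int_{-h}^h\overline{f_1Gf_2}\,dy=\int_{-h}^h\overline{f_2Gf_1}\,dy
\label{eq:balance}
\end{equation}
for nonnegative $f_1$ and $f_2$ that are even in $v$.

Let $\theta(y)$ be smooth and convex, and equal to $|y|/2$ for $|y|\geq\delta$, where $\delta<h$. Then $\theta\geq|y|/2$, and $\theta''$ is a probability density. The generator maps $\theta+v\theta'$ to $v^2\theta''$. Dynkin's formula and Eq.~(\ref{eq:domination}), applied to a start at $y$, give
\[
\overline{G(v^2\theta'')}=\frac{h+\langle U\rangle}{2}-\theta(y)\leq\frac{h-|y|+\lambda}{2}.
\]
With $f_1=v^2\theta''$ and $f_2=D$, Eq.~(\ref{eq:balance}) yields
\[
\int_{-h}^h\theta''\,\overline{v^2GD}\,dy\leq\int_0^R[A(R)-A(x)+\lambda]dx.
\]
The right-hand side is $F(R)+\lambda R$. On each trajectory, the physical exit time is lower semicontinuous in the starting position. Letting $\delta\to0$ and using Fatou's lemma proves Eq.~(\ref{eq:exittime}).

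\emph{The case $K<\infty$.} Dividing $(0,|x|)$ at the points $2^{-j}|x|$ shows that $F(x)\leq2K|x|$. Since $\Pr(|v_0|<1/2)<0.4$, Eq.~(\ref{eq:exittime}) gives
\[
\Pr(t_R>t)\leq0.4+4(2K+\lambda)R/t.
\]
Choosing $R=\gamma t$, with $\gamma=1/[40(2K+\lambda)]$, we obtain $\langle X^2\rangle\geq\gamma^2t^2/2$.

To pass from $X$ to $x$, we use the virial identity
\begin{equation}
xv+F(x)=\int_0^tv^2dt'+\int_0^tx\beta\,dt',
\end{equation}
in which $\int_0^tv^2dt'\geq X^2/t$. We stop this identity at $t_R$, so that the noise term has zero mean, then average it and integrate from $t_1$ to $t_2$. Trajectories that have already been stopped contribute $RU_R+F(R)$ to the left-hand side. Their average contribution vanishes as $R\to\infty$, by Eq.~(\ref{eq:tail}) and $\langle U_R^2\rangle\leq\kappa$. For the continuous function $\sigma(t)=\langle x^2\rangle^{1/2}$, the result is
\begin{equation}
\sigma^2(t_2)-\sigma^2(t_1)\geq\int_{t_1}^{t_2}\left[\gamma^2t-4K\sigma(t)\right]dt.
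\label{eq:sigma}
\end{equation}
Let $\eta>0$ solve $\gamma^2-4K\eta=2\eta^2$. Suppose that $\sigma(t_2)<\eta t_2$, and let $t_1\geq0$ be the last earlier time at which $\sigma=\eta t$. Equation (\ref{eq:sigma}) then gives $\sigma^2(t_2)\geq\eta^2t_2^2$, a contradiction. Thus, at all times,
\begin{equation}
\eta^2t^2\leq\langle x^2\rangle\leq\kappa t^2.
\label{eq:twosided}
\end{equation}

\emph{The case $K=\infty$.} There is now a sequence $R\to\infty$ along which $H=A(2R)-A(R)\to\infty$. For $0<\rho<R$, let $\Sigma_\rho$ be the sum of $1/|v|$ over all passages through $\pm\rho$ before $t_{2R}$. Counting the time spent in $(-R,R)$ gives
\begin{equation}
t_{2R}\geq\int_0^R\Sigma_\rho\,d\rho.
\label{eq:occupation}
\end{equation}

Starting from the first arrival at $\pm A(\rho)$, follow the next $N$ excursions of $Y$ away from the level reached. The arrival speed $\nu_0$ and the return speeds $\nu_1,\ldots,\nu_N$ all have means at most $\lambda$, by Eq.~(\ref{eq:domination}) and $r\leq\lambda$. Let $\pi_H$ be the probability that an excursion launched with speed $v$ reaches a distance $H$. Stopping the martingale $Z$ when the excursion ends or reaches that distance gives $v\geq H\pi_H-r(v)$, so $\pi_H\leq(v+\lambda)/H$.

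Consequently, all $N$ returns precede $t_{2R}$, except with probability at most $2\lambda N/H$. When they do, $\Sigma_\rho\geq N^2/(\nu_1+\cdots+\nu_N)$. Markov's inequality gives
\begin{equation}
\Pr\left(\Sigma_\rho<\sqrt N\right)\leq\frac{2\lambda N}{H}+\frac{\lambda}{\sqrt N}.
\end{equation}
For $N=\lfloor\sqrt H\rfloor$, this tends to zero uniformly in $\rho$. With probability tending to one, $\Sigma_\rho\geq\sqrt N$ on at least half of $(0,R)$, and then $t_{2R}\geq R\sqrt N/2$ by Eq.~(\ref{eq:occupation}). At the times $t=R\sqrt N/2$, we therefore have $X/t\leq4/\sqrt N$ with probability tending to one. Since $\langle X^4\rangle/t^4$ is bounded, $\langle x^2\rangle/t^2\to0$ along these times. This completes the proof of Eq.~(\ref{eq:criterion}).

\subsection{The case $c=1$}
\label{subsec:marginal}

For a symmetric friction function that is regular at the origin and behaves as $|x|^{-c}$ at large distances, $K$ is finite exactly when $c\geq1$. This proves the threshold proposed in Ref.~\cite{regev}. The threshold is sensitive to corrections: a tail $\ln|x|/|x|$ already fails the criterion.

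The motion at $c=1$ differs from that at $c>1$. For $c=1$, $A$ maps the line onto itself. If $s(t)$ remained bounded, $x(t)$ would converge to a finite point, which is impossible as in section \ref{subsec:optimal}. Hence $s(t)\to\infty$. By Eq.~(\ref{eq:map}), the particle returns to the origin at arbitrarily late times and has no terminal velocity, although its MSD obeys Eq.~(\ref{eq:twosided}).

This distinction affects the fluctuation-dissipation relationship of Ref.~\cite{farago}, whose right-hand side is $2\langle s(t)\rangle$. It was stated in Ref.~\cite{regev} that this quantity saturates for $c\geq1$. It does so for $c>1$, where it tends to $2\langle S\rangle$, but it diverges for $c=1$.

Finally, for $D=D_0|x|/l$, Fick's law predicts $\langle x^2\rangle=2(D_0/l)^2t^2$ \cite{regev}. The exponent is correct. However, once $D_0/l>1.15\sqrt{k_BT/m}$, the prefactor violates Eq.~(\ref{eq:main}), however the friction is regularized at the origin.

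\section{Summary and Discussion}

We have proved that a Brownian particle in a static one-dimensional isothermal medium cannot spread faster than ballistically, and found the optimal form of this limit. The bound holds at all times and requires no power-law form, symmetry or smoothness of the friction. The supremum of the MSD over all media is $\kappa$ times that of a freely flying thermal particle, with $2.557<\kappa<2.605$. For symmetric media with continuous positive friction, the MSD grows ballistically exactly when the friction integrated between $R$ and $2R$ stays bounded.

The bound is approached by a strongly damping drop in nearly frictionless surroundings. Escape from such a drop favors fast particles, and the selection is stronger than in ordinary effusion. An equilibrium gas effuses with a speed density proportional to $vM(v)$, whose mean squared speed is $2k_BT/m$. Depletion near the surface of the drop supplies the additional increasing factor $v+r(v)$ in Eq.~(\ref{eq:density}). Our result shows that no arrangement of further layers can raise the MSD above the value set by this one surface.

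The derivation assumes a Maxwellian initial velocity and no external force. It also relies on the coordinate $A(x)$, which has no counterpart for a general friction field in two or more dimensions. Whether a medium-independent ballistic limit holds there is not settled by this work.

\end{document}
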